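# Large solutions of fractional Hamilton–Jacobi equations: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dávila, Quaas and Topp constructed three kinds of boundary blow-up solutions of $-\mathcal Iu+|Du|^p+\lambda u=f$, where $\mathcal I$ is a fully nonlinear stable operator of order $2s>\max\{1,p\}$. We give a short, elementary proof of their theorem. It uses no approximating problems, no comparison theorem between viscosity solutions, and no outside existence or regularity theory. We also correct the statement for anisotropic operators, where the leading coefficient of the "scale" solutions must in general depend on the boundary normal.

## 1. Introduction

### The theorem

Let $s\in(\frac12,1)$ and $0<p<2s$. Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain, $d=\operatorname{dist}(\cdot,\partial\Omega)$, and $f\in C(\Omega)\cap L^\infty(\Omega)$. Put
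$$
\mathcal Iu=\inf_i\sup_jL_{ij}u,\qquad L_{ij}u(x)=\mathrm{PV}\!\int_{\mathbb R^N}\big(u(x+z)-u(x)\big)K_{ij}(z)\,dz,\qquad K_{ij}(z)=\frac{a_{ij}(z/|z|)}{|z|^{N+2s}}.
$$
The functions $a_{ij}$ are even and measurable, and lie between two fixed positive constants. Assume
$$
\lambda>-\lambda_0,\qquad \lambda_0=\inf_{x\in\Omega,\,i,\,j}\int_{\Omega^c}K_{ij}(x-y)\,dy .
$$
We study viscosity solutions of
$$
F[u]:=-\mathcal Iu+|Du|^p+\lambda u-f=0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c. \tag{P}
$$

Set
$$
p_0=\frac{2s}{2-s},\qquad p_1=s+\frac12,\qquad p_2=\frac{s+1}{2-s},\qquad \beta=\frac{2s-p}{1-p}\quad(p>1).
$$
Then $(\beta-1)p=\beta-2s$. The exponent $\beta$ increases with $p$, and equals $-1$, $s-1$, $0$ at $p=p_1$, $p_2$, $2s$ respectively.

For every exponent $\tau$, let $\xi_+^\tau$ mean $\xi^\tau$ if $\xi>0$ and $0$ otherwise. Define
$$
\mu(\tau)=\mathrm{PV}\!\int_{\mathbb R}\frac{\xi_+^\tau-1}{|\xi-1|^{1+2s}}\,d\xi,\qquad A_{ij}(q)=\frac12\int_{S^{N-1}}|q\cdot\theta|^{2s}a_{ij}(\theta)\,d\theta,\qquad A=\inf_i\sup_jA_{ij}.
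$$
The functions $A_{ij}$ and $A$ are $2s$-homogeneous, comparable to $|q|^{2s}$, and locally Lipschitz, uniformly in $i,j$. For $p>p_1$ and a unit vector $\nu$, put
$$
T(\nu)=\big(|\mu(\beta)|\,A(\nu)\,|\beta|^{-p}\big)^{1/(p-1)}.
$$
This is positive for $p\ne p_2$, by Lemma 3 below. Let $\nu(x)$ be the inner unit normal at the boundary point nearest to $x$. Asymptotic statements refer to $d\to0$.

**Theorem 1.** *There is $\sigma>0$ such that (P) has the following solutions, all in $C^\sigma_{\rm loc}(\Omega)$.*

1. *Let $0<p<p_2$ and $s-1<\gamma<\gamma_*:=\min\{s-\frac12,\ 2s-(2-s)p\}$. There are solutions $u_t$, $t\in\mathbb R$, with*
$$u_t=t\,d^{s-1}+O(d^\gamma),\qquad u_t<u_{t'}\ \text{ in }\Omega\ \text{ whenever }t<t'.$$
*The range of $\gamma$ is nonempty, and it contains positive numbers if $p<p_0$.*
2. *If $p_1<p<p_2$, there is a solution $u=T(\nu(x))\,d^\beta+O(d^\gamma)$, for some $\gamma>\beta$.*
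3. *If $p_2<p<2s$, there is a solution $u=-T(\nu(x))\,d^\beta+O(1)$.*

This is the main theorem of Dávila, Quaas and Topp [5, Theorem 1.1], under the same hypotheses, with one correction. (References to [5] are to its arXiv version.) Parts 2 and 3 are stated there with a constant $T$. Theorem 1 gives that statement whenever $A$ is constant on the unit sphere. This covers the fractional Laplacian, the extremal operators of the class, and every rotation invariant $\mathcal I$. In all other cases a constant coefficient is impossible.

**Proposition 2.** *Suppose a solution has the expansion in part 2 or 3, with a constant $T_0>0$ in place of $T(\nu(x))$ and with error $O(d^\gamma)$ for some $\gamma>\beta$. Then $A$ is constant on $S^{N-1}$. For $N\ge2$, this fails for the linear operator with $a(\theta)=1+\theta_1^2$.*

The discrepancy arises in [5, Section 3], where the normal is rotated to $e_N$ but the kernels are not rotated with it.

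### Previous work and what is new

Barriers made of powers of $d$ were used for the local equation by Lasry and Lions [9]. Large solutions for the fractional Laplacian were studied in [1, 4]. Ros-Oton and Weidner [15] built barriers of order $d^{s-1}$ for linear stable operators.

The only proof I know for (P) is that of [5]. It expands $\mathcal Id^\tau$ in boundary charts by estimating about ten separate integrals, with further input from [4, 13]. It then obtains solutions from a two-parameter family of approximating Dirichlet problems, using the existence and comparison theory of [2] and the Hölder estimates of [3]. The later papers [6, 12] rely on the same expansion.

The proof below simplifies each stage.

* **Expansion.** It follows from one scalar inequality and a dyadic sum. Its sign is read off a factored integrand.
* **Existence.** We take the largest subsolution between two smooth barriers, directly in $\Omega$. Its maximality also gives the strict ordering in part 1.
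* **Scale solutions.** Both come from one computation, after $T$ is absorbed into the defining function of $\Omega$.

Several ideas are borrowed. Comparing a power of a defining function with that power of its tangent affine function comes from Ros-Oton and Serra [14]. Perron's method for viscosity solutions is Ishii's [8]. Proving regularity of the Perron solution in place of a comparison theorem follows Mou [11], and our oscillation argument is a variant of Silvestre's [16]. The mollification in Section 4 is the usual one for regularized distances [10].

No result of those papers is assumed. We use only the classical fact that the signed distance to a compact $C^2$ boundary is $C^2$ near that boundary [7, §14.6].

## 2. Powers of a defining function

**Lemma 3.** *For $-1<\tau<2s$,*
$$
\mu(\tau)=\int_0^1\frac{(\xi^\tau-\xi^{s-1})(\xi^\tau-\xi^{s})}{\xi^{\tau}(1-\xi)^{1+2s}}\,d\xi .
$$
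*Hence $\mu$ is continuous, positive on $(-1,s-1)$, zero at $s-1$, and negative on $(s-1,s)$.*

*Proof.* In the definition of $\mu$, the half-line $\xi<0$ contributes $-\frac1{2s}$. On $\xi>1$ substitute $\xi\mapsto1/\xi$. This moves the principal value cutoff $\epsilon$ by $O(\epsilon^2)$, at a vanishing cost $O(\epsilon^{2-2s})$. Thus
$$
\mu(\tau)=\int_0^1\frac{\xi^\tau+\xi^{2s-1-\tau}-1-\xi^{2s-1}}{(1-\xi)^{1+2s}}\,d\xi-\frac1{2s}.
$$
For $\tau=s$ the integrand is the derivative of $-\frac1{2s}(1-\xi^s)^2(1-\xi)^{-2s}$, so $\mu(s)=0$. The stated formula is $\mu(\tau)-\mu(s)$. ∎

Call $\rho\in C^1(\mathbb R^N)\cap C^2(\Omega)$ a *defining function* if $D\rho$ is bounded and Lipschitz, $\Omega=\{\rho>0\}$, and $D\rho\ne0$ on $\partial\Omega$. Then $\rho$ is comparable to $d$ in $\Omega$. We write $\rho^\tau$ for $\rho_+^\tau$.

A smooth truncation of the signed distance gives a bounded defining function $\delta\in C^2(\mathbb R^N)$ that equals $d$ in $\Omega$ near $\partial\Omega$.

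**Lemma 4.** *Let $\rho$ be a defining function, $0<\kappa\le\frac12$, and $\kappa-1<\tau\le\kappa$. Then, uniformly in $i,j$,*
$$
L_{ij}\rho^\tau=\mu(\tau)A_{ij}(D\rho)\,\rho^{\tau-2s}+O(\rho^{\tau+\kappa-2s}).
$$

*Proof.* Fix $x\in\Omega$ near $\partial\Omega$, so that $q=D\rho(x)$ is bounded away from $0$. Let $\ell(y)=\rho(x)+q\cdot(y-x)$. Integrating along lines through $x$ gives
$$
L_{ij}\ell_+^\tau(x)=\frac12\int_{S^{N-1}}a_{ij}(\theta)\ \mathrm{PV}\!\int_{\mathbb R}\frac{(\rho(x)+r\,q\cdot\theta)_+^\tau-\rho(x)^\tau}{|r|^{1+2s}}\,dr\,d\theta=\mu(\tau)A_{ij}(q)\rho(x)^{\tau-2s}.
$$
It remains to bound $\int|\rho_+^\tau-\ell_+^\tau|\,|y-x|^{-N-2s}\,dy$, using $|\rho-\ell|\le C|y-x|^2$.

Take $r=c\rho(x)$, with $c$ so small that $\rho,\ell\ge\rho(x)/2$ in $B_r(x)$. In this ball $|\rho^\tau-\ell^\tau|\le Cr^{\tau-1}|y-x|^2$, so the ball contributes $O(r^{\tau+1-2s})$.

Outside the ball we use
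$$
|X_+^\tau-Y_+^\tau|\le|X-Y|^\kappa\big(X_+^{\tau-\kappa}+Y_+^{\tau-\kappa}\big),\qquad X,Y\in\mathbb R. \tag{1}
$$
If $Y\le0<X$, this holds because $X\le|X-Y|$. If $0<Y<X=(1+h)Y$, it follows from
$$1-h^\kappa\le(1+h)^{-1}\le(1+h)^\tau\le(1+h)^\kappa\le1+h^\kappa.$$
The remaining cases are symmetric or trivial.

For $0<h\le R$, the layers $\{0<\rho<h\}$ and $\{0<\ell<h\}$ meet $B_R(x)$ in measure at most $ChR^{N-1}$. Since $-1<\tau-\kappa\le0$, it follows that
$$\int_{B_R(x)}\big(\rho_+^{\tau-\kappa}+\ell_+^{\tau-\kappa}\big)\le CR^{N+\tau-\kappa}.$$
By (1), the annulus $B_R(x)\setminus B_{R/2}(x)$ therefore contributes at most $CR^{\tau+\kappa-2s}$. Sum over $R=2r,4r,\dots$, using $\tau+\kappa\le1<2s$. ∎

## 3. From barriers to solutions

All subsolutions, supersolutions, barriers and test functions below are integrable and vanish outside $\Omega$. Write $\chi=\chi_\Omega$.

A *test function at* $x\in\Omega$ is a function $\phi$ that is $C^2$ near $x$. It *touches $v$ from above at $x$* if $\phi\ge v$ everywhere and $\phi(x)=v(x)$. A *subsolution* is a function $v$, upper semicontinuous in $\Omega$, such that $F[\phi](x)\le0$ whenever this happens. Supersolutions are defined symmetrically, and a solution is both. By (a) below, this is equivalent to [5, Definition 2.1], where $\phi$ is replaced by $v$ outside a ball.

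We need four elementary facts.

**(a)** If $\phi\ge\psi$ are test functions at $x$ and $\phi(x)=\psi(x)$, then $F[\phi](x)\le F[\psi](x)$.

**(b)** If $x_n\to x$, and $\phi_n\to\phi$ both in $L^1$ and in $C^2$ near $x$, then $F[\phi_n](x_n)\to F[\phi](x)$. To see this, apply $|L_{ij}\psi(0)|\le C_r(\|\psi\|_{C^2(B_r)}+\|\psi\|_{L^1})$ to $\psi=\phi_n(x_n+\cdot)-\phi(x+\cdot)$.

**(c)** For $m\ge0$ we have $\pm F[\phi\pm m\chi]\ge\pm F[\phi]+(\lambda+\lambda_0)m$, because $L_{ij}\chi\le-\lambda_0$ in $\Omega$.

**(d)** If $v$ is a subsolution, $w\in C^2(\Omega)$, and $v-w$ attains a positive maximum $m$ at $x\in\Omega$, then $F[w](x)\le0$. Indeed, $w+m\chi$ touches $v$ from above, and (c) applies. The symmetric statement holds for supersolutions.

**Proposition 5.** *Let $U^-\le U^+$ be $C^2$ in $\Omega$, with $F[U^-]\le0\le F[U^+]$. There is a largest subsolution $u$ with $U^-\le u\le U^+$. It is a solution, and $u\in C^\sigma_{\rm loc}(\Omega)$, where $\sigma>0$ depends only on $N,s,p$ and the bounds on $a_{ij}$.*

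*Proof.* Let $\mathcal S$ be the set of subsolutions between $U^-$ and $U^+$. It contains $U^-$, by (a). Let $u$ be the upper semicontinuous envelope of $\sup\mathcal S$ in $\Omega$, and let $u_*$ be the lower semicontinuous envelope of $u$.

**Step 1: $u\in\mathcal S$.** Let $\phi$ touch $u$ from above at $x$. By (b), we may add $\epsilon|y-x|^2\chi$ to $\phi$ and let $\epsilon\to0$ afterwards.

Choose $v_n\in\mathcal S$ and $y_n\to x$ with $v_n(y_n)\to u(x)$. Let $m_n$ be the maximum of $v_n-\phi$ on a small closed ball $B$ centred at $x$, attained at $x_n$. Then
$$v_n(y_n)-\phi(y_n)\le m_n\le-\epsilon|x_n-x|^2,$$
so $m_n\to0$ and $x_n\to x$. The function $\phi+m_n\chi_B$ touches $v_n$ from above at $x_n$. Now (b) gives $F[\phi](x)\le0$.

**Step 2: if $\phi\le u$ is a test function at $x$ and $\phi(x)=u_*(x)$, then $F[\phi](x)\ge0$.** Suppose not. Then $\phi(x)<U^+(x)$, by (a). Put $\phi_r=\phi+r(r^2-|y-x|^2)\chi$. For small $r$ we have $\phi_r<U^+$ and, by (b), $F[\phi_r]<0$ in $B_r(x)$. Outside this ball, $\phi_r\le u$.

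A function touching $\max(u,\phi_r)$ from above either touches $u$, or touches $\phi_r$ at a point of $B_r(x)$. Hence $\max(u,\phi_r)\in\mathcal S$, and so $\phi_r\le u$. This gives $\phi(x)+r^3\le u_*(x)$, a contradiction.

**Step 3: Hölder continuity.** Let $x_0$ range over a compact subset of $\Omega$, and fix $R\le1$ with $B_{2R}(x_0)\subset\Omega$ for all such $x_0$. Here $c,C$ depend only on $N,s$ and the bounds on $a_{ij}$. Constants $C'$ may also depend on the compact set, $R$, $U^\pm$ and the data.

We claim that, for small $\sigma\le\min\{1,2s-p\}$ and large $H$,
$$
\operatorname*{osc}_{B_r(x_0)}u\le Hr^\sigma\qquad\text{for }r=R,\ R/4,\ R/4^2,\dots
$$
This holds for $r=R$ if $H$ is large. Suppose it holds down to $r$ and fails at $r/4$. Put
$$
h=Hr^\sigma,\qquad\eta=1-4^{-\sigma},\qquad v(y)=\frac1h\Big(u(x_0+ry)-\inf_{B_r(x_0)}u\Big).
$$
Then $0\le v\le1$ in $B_1$. The failure at $r/4$ gives $\operatorname{osc}_{B_{1/4}}v>1-\eta$, and also $h\le C'$. The bounds at larger radii give $\operatorname{dist}(v(y),[0,1])\le(4|y|)^\sigma-4^{-\sigma}$ for $1\le|y|<R/r$. Using $u\in L^1$ for $|y|\ge R/r$, we obtain
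$$
J:=\int_{|y|\ge1}\frac{\operatorname{dist}(v(y),[0,1])}{|y|^{N+2s}}\,dy\le J_\sigma+\frac{C'r^{2s}}h,\qquad J_\sigma:=\int_{|y|\ge1}\frac{(4|y|)^\sigma-4^{-\sigma}}{|y|^{N+2s}}\,dy .
$$

Let $P(y)=8\eta|y|^2$. It is at most $\eta/2$ in $B_{1/4}$ and at least $2\eta$ outside $B_{1/2}$. Hence $v-P$ attains its maximum $m^+$ over $B_1$ at some $y^+\in B_{1/2}$, with $v(y^+)>1-2\eta$. Likewise $v_*+P$ attains its minimum $m^-$ over $B_1$ at some $y^-\in B_{1/2}$, with $v_*(y^-)<2\eta$.

Let $\phi^\pm$ equal $m^\pm\pm P$ in $B_{3/4}$ and $v$ elsewhere. Split each integral into $B_{3/4}$, the ring $Q=B_1\setminus B_{3/4}$, and $B_1^c$. This gives
$$
\mathcal I\phi^+(y^+)\le C(\eta+J)-c\int_Q(1-v),\qquad \mathcal I\phi^-(y^-)\ge-C(\eta+J)+c\int_Qv .
$$
On the other hand, Steps 1 and 2 apply to $\phi^\pm$ after scaling back. They give
$$
\mathcal I\phi^-(y^-)-\mathcal I\phi^+(y^+)\le\frac{r^{2s}}h\big(C'+(8h/r)^p\big)\le\frac{C'r^{2s-p}}h\le\frac{C'}H .
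$$
Therefore $c|Q|\le C(\eta+J_\sigma)+C'/H$. Since $\eta+J_\sigma\to0$ as $\sigma\to0$, this is false if we first take $\sigma$ small and then $H$ large.

The claim follows, so $u\in C^\sigma_{\rm loc}(\Omega)$. In particular $u_*=u$, and Step 2 says that $u$ is a supersolution. ∎

We apply Proposition 5 as follows. Suppose $U\in C^2(\Omega)$, $\gamma>-1$, and
$$
\pm F[U\pm\rho^\gamma]>0\quad\text{near }\partial\Omega. \tag{2}
$$
By (b), $F[U\pm\rho^\gamma]$ is bounded on compact subsets of $\Omega$. So by (c), for large $M$ the functions $U^\pm=U\pm(\rho^\gamma+M\chi)$ satisfy $\pm F[U^\pm]>0$ throughout $\Omega$. Proposition 5 then gives a solution with
$$
|u-U|\le\rho^\gamma+M. \tag{3}
$$

## 4. Proof of Theorem 1

### Part 1

**Existence.** Take $\rho=\delta$. Lemmas 3 and 4, with $\kappa=\frac12$, show that near $\partial\Omega$
$$
L_{ij}\rho^{s-1}=O(\rho^{-s-1/2}),\qquad L_{ij}\rho^\gamma\le-c\rho^{\gamma-2s}.
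$$
Let $w_\pm=\tilde t\rho^{s-1}\pm b\rho^\gamma$, where $|\tilde t-t|\le1$ and $b\ge1$. At points where $b\rho^\gamma\le\rho^{s-1}$, we have $|w_\pm|\le C\rho^{s-1}$ and $|Dw_\pm|^p\le C\rho^{(s-2)p}$. By the definition of $\gamma_*$, there is $\rho_0>0$, independent of $\tilde t$ and $b$, such that
$$
\pm F[w_\pm]\ge c\rho^{\gamma-2s}-C\rho^{\gamma_*-2s}>0\qquad\text{wherever }\rho\le\rho_0\text{ and }b\rho^\gamma\le\rho^{s-1}. \tag{4}
$$
With $\tilde t=t$ and $b=1$, this is (2) for $U=t\rho^{s-1}$. Let $u_t$ be the resulting solution. If $\gamma\le0$, then (3) is the required expansion.

If $\gamma>0$, then (3) gives $|u_t-t\rho^{s-1}|\le M'$ for some $M'$. Choose $b$ so large that (4) applies wherever $b\rho^\gamma\le M'$. For $0<\epsilon\le1$, the function
$$u_t-(t+\epsilon)\rho^{s-1}-b\rho^\gamma$$
tends to $-\infty$ at $\partial\Omega$. A positive maximum could occur only where $b\rho^\gamma\le M'$, and there (4) and (d) exclude it. Letting $\epsilon\to0$ gives $u_t\le t\rho^{s-1}+b\rho^\gamma$. The lower bound is symmetric.

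**Strict ordering.** Let $t<t'$, and let $U^\pm$ be the barriers that define $u_{t'}$. Then $U^--u_t\to+\infty$ at $\partial\Omega$. So $Z=\{x\in\Omega:U^-\le u_t+1\}$ is compact, and $E=\{x\in\Omega:U^->u_t+2\}$ has positive measure. We claim that
$$v=\max(u_t+\epsilon\chi,\ U^-)$$
is a subsolution for small $\epsilon\in(0,1)$.

Let $\phi$ touch $v$ from above at $x$. If $v(x)=U^-(x)$, then $F[\phi](x)\le0$ by (a). Otherwise $x\in Z$, and $\psi=\phi-\epsilon\chi-\chi_E$ touches $u_t$ from above at $x$. On $Z$ we have $L_{ij}\chi_E\ge c|E|$ and $|L_{ij}\chi|\le C$. Hence
$$F[\phi](x)\le F[\psi](x)+C\epsilon-c|E|\le0$$
for small $\epsilon$, uniformly in $x$ and $\phi$. This proves the claim.

Since $v=U^-$ near $\partial\Omega$ and $F[U^+]>0$, fact (d) gives $v\le U^+$. By the maximality of $u_{t'}$, we conclude that $u_t+\epsilon\le v\le u_{t'}$ in $\Omega$.

### Parts 2 and 3

**The defining function.** The function $g=T(\nu)^{1/\beta}$ is positive and Lipschitz on $\partial\Omega$. Extend it to a Lipschitz function on $\mathbb R^N$ with positive upper and lower bounds. With a standard mollifier $\zeta$, set
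$$
G(x,r)=\int g(x+ry)\zeta(y)\,dy,\qquad\rho(x)=\delta(x)\,G(x,\delta(x)).
$$
For $r\ne0$ we have $|DG|\le C$ and $|D^2G|\le C/|r|$. So $rG$ has bounded second derivatives off $\{r=0\}$, and its gradient extends continuously to $\{r=0\}$ with value $(0,g)$. Thus $\rho$ is a defining function, and $D\rho=g\nu$ on $\partial\Omega$.

Since $p-2s=\beta(p-1)$, the definition of $T$ says exactly that $|\beta D\rho|^p=|\mu(\beta)|A(D\rho)$ on $\partial\Omega$. As $D\rho$ is Lipschitz, we get
$$
|\beta D\rho|^p=|\mu(\beta)|A(D\rho)+O(\rho),\qquad\rho^\beta=T(\nu(x))\,d^\beta+O(d^{\beta+1}). \tag{5}
$$

**The exponents.** Let $\omega$ be the sign of $\mu(\beta)$. By Lemma 3, $\omega=1$ in part 2 and $\omega=-1$ in part 3. Put
$$\Theta(\gamma)=p\,\frac\gamma\beta\,\mu(\beta)-\mu(\gamma).$$
We choose $\kappa$ and $\gamma\le0$ so that $\beta<\gamma<\beta+\kappa$ and $\Theta(\gamma)>0$.

* In part 2, take $\kappa=(1+\beta)/2$ and $\gamma$ slightly larger than $\beta$. This works because $\Theta(\beta)=(p-1)\mu(\beta)>0$.
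* In part 3, take $\kappa=\frac12$ and $\gamma=0$. This works because $\beta>s-1>-\frac12$ and $\Theta(0)=-\mu(0)>0$.

In both cases Lemma 4 applies to $\tau=\beta$ and to $\tau=\gamma$.

**The barriers.** Let $w_\pm=\omega\rho^\beta\pm\rho^\gamma$. By Lemma 4,
$$
L_{ij}w_\pm=A_{ij}(D\rho)\Big[|\mu(\beta)|\rho^{\beta-2s}\pm\mu(\gamma)\rho^{\gamma-2s}\Big]+o(\rho^{\gamma-2s}).
$$
The bracket is positive near $\partial\Omega$. So the same formula holds for $\mathcal Iw_\pm$, with $A$ in place of $A_{ij}$. By (5) and $(\beta-1)p=\beta-2s$,
$$
\begin{aligned}
|Dw_\pm|^p&=|\beta D\rho|^p\rho^{\beta-2s}\Big(1\pm\omega\frac\gamma\beta\rho^{\gamma-\beta}\Big)^p\\
&=A(D\rho)\Big[|\mu(\beta)|\rho^{\beta-2s}\pm p\frac\gamma\beta\mu(\beta)\rho^{\gamma-2s}\Big]+o(\rho^{\gamma-2s}).
\end{aligned}
$$
Also $\lambda w_\pm-f=O(\rho^\beta)=o(\rho^{\gamma-2s})$, because $\beta>-1>\gamma-2s$. The leading terms cancel, leaving
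$$
\pm F[w_\pm]=\big(A(D\rho)\,\Theta(\gamma)+o(1)\big)\rho^{\gamma-2s}>0\quad\text{near }\partial\Omega .
$$
This is (2) for $U=\omega\rho^\beta$. By (3) and (5), there is a solution $u=\omega T(\nu(x))d^\beta+O(d^\gamma)$. Theorem 1 is proved. ∎

## 5. Proof of Proposition 2

This section is not needed for Theorem 1. We may assume $\beta<\gamma<0$. Let $U=\omega T_0\delta^\beta$, and choose $C_0$ with $|u-U|<C_0\delta^\gamma$ in $\Omega$.

Every unit vector $\nu$ is the inner normal at some $x_0\in\partial\Omega$, namely at a minimum point of $x\cdot\nu$ on $\overline\Omega$. Take a smooth $\zeta\ge0$ supported in $B_{1/2}$ with $\zeta(0)>0$. For small $r>0$, put $\zeta_r(y)=\zeta\big((y-x_0)/r-\nu\big)$.

Let $k$ be the largest number such that
$$\phi=U+C_0\delta^\gamma-k\zeta_r\ge u.$$
Then $0<k\le Cr^\gamma$, and $\phi$ touches $u$ from above at some $y_r\in\operatorname{supp}\zeta_r$. At that point $d$ is comparable to $r$. By Lemma 4 and scaling, $L_{ij}(\phi-U)=O(r^{\gamma-2s})$ and $D(\phi-U)=O(r^{\gamma-1})$ there. Applying Lemma 4 to $U$, we obtain
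$$
0\ge d(y_r)^{2s-\beta}F[\phi](y_r)\longrightarrow|\beta|^pT_0^p-T_0|\mu(\beta)|A(\nu)\qquad(r\to0).
$$
Touching from below gives the opposite inequality. So $T(\nu)=T_0$ for every $\nu$, and $A$ is constant on the sphere.

Finally, for $a(\theta)=1+\theta_1^2$, exchanging $\theta_1$ and $\theta_2$ gives
$$
A(e_1)-A(e_2)=\frac14\int_{S^{N-1}}\big(|\theta_1|^{2s}-|\theta_2|^{2s}\big)\big(\theta_1^2-\theta_2^2\big)\,d\theta>0 .
$$
This proves Proposition 2. ∎

## References

1. N. Abatangelo, *Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian*, Discrete Contin. Dyn. Syst. 35 (2015).
2. G. Barles, E. Chasseigne, C. Imbert, *On the Dirichlet problem for second-order elliptic integro-differential equations*, Indiana Univ. Math. J. 57 (2008).
3. G. Barles, E. Chasseigne, C. Imbert, *Hölder continuity of solutions of second-order non-linear elliptic integro-differential equations*, J. Eur. Math. Soc. 13 (2011).
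4. H. Chen, P. Felmer, A. Quaas, *Large solutions to elliptic equations involving fractional Laplacian*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015).
5. G. Dávila, A. Quaas, E. Topp, *On large solutions for fractional Hamilton–Jacobi equations*, arXiv:2203.12790; Proc. Roy. Soc. Edinburgh Sect. A, published online 2023.
6. G. Dávila, A. Quaas, E. Topp, *Large harmonic functions for fully nonlinear fractional operators*, arXiv:2301.09779.
7. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
8. H. Ishii, *Perron's method for Hamilton–Jacobi equations*, Duke Math. J. 55 (1987).
9. J.-M. Lasry, P.-L. Lions, *Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I*, Math. Ann. 283 (1989).
10. G. Lieberman, *Regularized distance and its applications*, Pacific J. Math. 117 (1985).
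11. C. Mou, *Perron's method for nonlocal fully nonlinear equations*, Anal. PDE 10 (2017).
12. A. Quaas, E. Topp, *Ergodic pairs for fractional Hamilton–Jacobi equations on bounded domains: large solutions*, arXiv:2601.11241.
13. X. Ros-Oton, J. Serra, *Boundary regularity for fully nonlinear integro-differential equations*, Duke Math. J. 165 (2016).
14. X. Ros-Oton, J. Serra, *Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains*, Ann. Mat. Pura Appl. 196 (2017).
15. X. Ros-Oton, M. Weidner, *Regularity for nonlocal equations with local Neumann boundary conditions*, arXiv:2403.17723.
16. L. Silvestre, *Hölder estimates for solutions of integro-differential equations like the fractional Laplace*, Indiana Univ. Math. J. 55 (2006).
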